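\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\gtp}{\mathrm{gtp}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\len}{\mathrm{lh}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\KT}{\mathbf{K}_T}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\rs}{\mathord{\upharpoonright}}

\title{Counting Atomic Models of Uncountable Theories\\ When the Continuum Hypothesis Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
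\maketitle

\begin{abstract}
Let $T$ be a complete theory in a language of size $\aleph_1$ that has atomic models but no constructible model. Ulrich proved that $T$ has $2^{\aleph_1}$ atomic models of size $\aleph_1$, assuming weak diamond on every stationary subset of $\omega_1$ and $\cov(\mathcal M)\geq\aleph_2$. We replace the second assumption by the failure of CH. We obtain at least $2^{\aleph_0}$ models in all cases, and $2^{\aleph_1}$ models except possibly when $2^{\aleph_0}=\aleph_2$ and $\mathfrak d=\cov(\mathcal N)=\aleph_1$. It follows that, given weak diamond on every stationary set, CH is equivalent to the existence of a theory of size $\aleph_1$ whose atomic model is unique but not constructible.
\end{abstract}

\section{Introduction}

A model is \emph{atomic} if each of its finite tuples has an isolated type. It is \emph{constructible} if it can be well-ordered so that the type of each element over its predecessors is isolated. In a countable language, a complete theory with an atomic model has a constructible one (Vaught \cite{vaught}). Knight \cite{knight} showed that this fails in languages of size $\aleph_1$. Ulrich \cite{ulrich} asked whether a counterexample must have many atomic models, and gave two kinds of example in which it does not:

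\begin{itemize}
\item There is a complete theory in a language of size $2^{\aleph_0}$ whose atomic model is unique but not constructible.
\item If some ladder system on a stationary subset of $\omega_1$ has the uniformization property, then there is such a theory in a language of size $\aleph_1$.
\end{itemize}

In the other direction he proved the following. Here $\Phi^*$ says that weak diamond holds on every stationary subset of $\omega_1$, and $\cov(\mathcal M)$ is the covering number of the meager ideal.

\begin{theorem}[Ulrich]\label{old}
Assume $\Phi^*$ and $\cov(\mathcal M)\geq\aleph_2$. If a complete theory in a language of size $\aleph_1$ has atomic models but no constructible model, then it has $2^{\aleph_1}$ atomic models of size $\aleph_1$.
\end{theorem}

The principle $\Phi^*$ excludes the second example. To exclude the first it is enough that CH fail, which is much less than $\cov(\mathcal M)\geq\aleph_2$. We show that the failure of CH always yields many models, and that outside one narrow case it yields the maximal number. Below, $\mathfrak d$ is the dominating number and $\cov(\mathcal N)$ is the covering number of the null ideal.

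\begin{theorem}\label{intro}
Assume $\Phi^*$ and $\aleph_1<2^{\aleph_0}$. Let $T$ be a complete theory in a language of size $\aleph_1$ with atomic models but no constructible model. Then $T$ has at least $2^{\aleph_0}$ atomic models of size $\aleph_1$. It has $2^{\aleph_1}$ of them if any one of the following holds:
\[2^{\aleph_0}\geq\aleph_3,\qquad \mathfrak d\geq\aleph_2,\qquad \cov(\mathcal N)\geq\aleph_2.\]
\end{theorem}

Since $\cov(\mathcal M)\leq\mathfrak d$, this contains Theorem~\ref{old}. Together with the first example above, it settles the uniqueness question under $\Phi^*$:

\begin{corollary}\label{unique}
Assume $\Phi^*$. Then CH holds if and only if some complete theory in a language of size $\aleph_1$ has a unique atomic model, and this model is not constructible.
\end{corollary}

We do not know whether the count is still $2^{\aleph_1}$ when $2^{\aleph_0}=\aleph_2$ and $\mathfrak d=\cov(\mathcal N)=\aleph_1$. In that case we prove only the lower bound $\aleph_2$.

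The hypothesis on $\cov(\mathcal M)$ enters \cite{ulrich} through omitting types. For partial types in countable theories this invariant is the exact bound (Newelski \cite{newelski}). By contrast, Shelah \cite[Chapter IV]{CT} showed that fewer than $2^{\aleph_0}$ nonisolated \emph{complete} types can always be omitted, by producing a perfect set of candidates and counting. We use counting of this kind. Instead of building a generic extension of a countable set, we fix an extension and vary the way it is attached. This works for types that are minimal in a suitable sense, and a separate construction applies when such types are scarce.

Several other ideas are borrowed. Galois types, minimal types, and the division into cases according to whether minimal types are plentiful come from Shelah's work on abstract elementary classes \cite{Sh576,Sh603}. The weak diamond coding and the two cases in Section~\ref{promises} go back to \cite{Sh87}, and the idea of carrying promises along a tree of countable approximations is taken from \cite{ulrich}. The use of $\mathfrak d$ was suggested by the theorem of Geschke, Goldstern and Kojman \cite{GGK} that at least $\mathfrak d$ continuous functions are needed to cover the plane. The use of $2^{\aleph_0}\geq\aleph_3$ is a variant of the classical free set arguments of Kuratowski and Sierpi\'nski. For countable languages, Laskowski and Shelah \cite{LS} obtain $2^{\aleph_1}$ atomic models in ZFC from a strong failure of $\omega$-stability. Their proof uses Keisler's completeness theorem, which requires a countable language.

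Section~\ref{background} collects the background and states the sharp form of Theorem~\ref{intro}. The proof is in Section~\ref{proof}.

\section{Background, and Statement of Results}\label{background}

\subsection{Weak Diamond}

For stationary $S\subseteq\omega_1$, the principle $\Phi(S)$ says: for each $F:2^{<\omega_1}\to2$ there is $g:\omega_1\to 2$ such that, for each $f:\omega_1\to2$, we have $F(f\rs\delta)=g(\delta)$ for stationarily many $\delta\in S$. By coding, one may equivalently let $F$ be defined on $(2\times2\times\omega_1)^{<\omega_1}$ and let $f$ range over $(2\times2\times\omega_1)^{\omega_1}$. We need the following results of Devlin and Shelah \cite{DS}; see also \cite[Section 2.2]{ulrich}.

\begin{theorem}\label{ds}
$\Phi(\omega_1)$ holds if and only if $2^{\aleph_0}<2^{\aleph_1}$. In that case there are pairwise disjoint stationary sets $S_i$ ($i<\omega_1$) such that each $\Phi(S_i)$ holds.
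\end{theorem}

\subsection{Cardinal Invariants}

We refer to \cite{blass}. The cardinal $\mathfrak d$ is the least number of compact sets that cover $\omega^\omega$, and $\cov(\mathcal N)$ is the least number of null sets that cover $2^\omega$. The next result shows that Theorem~\ref{intro} applies in universes where Theorem~\ref{old} does not. It is a routine variant of the usual forcing argument for $\Phi^*$, and is not used later.

\begin{theorem}
It is consistent with ZFC that $\Phi^*$ holds, $\cov(\mathcal N)=\aleph_2$ and $\cov(\mathcal M)=\aleph_1$.
\end{theorem}
\begin{proof}
Start with $V\models$ GCH. Let $G$ be generic for the countable partial functions from $\omega_3\times\omega_1$ to $2$. The measure algebra $\mathbb B$ of $2^{\omega_2}$ is the same in $V$ and in $V[G]$; let $H$ be $\mathbb B$-generic over $V[G]$. Since $V[G]\models$ CH, the two invariants have the stated values in $V[G][H]$.

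In $V[G]$, let $\dot S$ and $\dot F$ be $\mathbb B$-names for a stationary set and a map $2^{<\omega_1}\to 2$. Members of $2^\delta$ are named by functions $u:\delta\to\mathbb B$, and for countable $\delta$ these lie in $V$. So only $\aleph_2$ Boolean values $\|\delta\in\dot S\|$ and $\|\dot F(u)=1\|$ are involved, and their table lies in a model $W$ generated by $\aleph_2$ columns of $G$. The remaining forcing $\mathbb Q$ is countably closed in $W$. Let $g:\omega_1\to2$ be one of its columns.

In $W$, suppose we are given $q\in\mathbb Q$, a nonzero $b\in\mathbb B$, and $\mathbb Q$-names $\dot u,\dot C$ for a map $\omega_1\to\mathbb B$ and a club. Stationarily many $\delta$ satisfy $b\wedge\|\delta\in\dot S\|>0$. Take a countable elementary submodel containing these data whose intersection with $\omega_1$ is such a $\delta$, and let $q'\leq q$ be the union of a sequence generic over it. Then $q'$ forces $\delta\in\dot C$, decides $\dot u\rs\delta$ to be some $u$, and leaves $g(\delta)$ undecided. Choose a nonzero $b'\leq b\wedge\|\delta\in\dot S\|$ deciding $\dot F(u)$, and extend $q'$ so that $g(\delta)$ takes that value. Every club of $V[G][H]$ contains a club of $V[G]$, so by density $g$ is as required in $\Phi(S)$.
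\end{proof}

\subsection{Bases and Amalgamation}

The definitions here are those of \cite[Section 5]{ulrich}. Let $T$ be a complete theory with atomic models, in a language $\LL$ of size $\aleph_1$. Let $\KT$ be its class of atomic models, and work in a monster model $\mathfrak C$. Write $\LL$ as the union of a continuous increasing chain of countable languages $\LL_\alpha$. Let $I_\alpha$ be the countable set of complete types of $T$ over $\emptyset$ that are isolated by $\LL_\alpha$-formulas. There is a club $\CC_0$ of $\alpha$ such that every consistent $\LL_\alpha$-formula belongs to a member of $I_\alpha$.

An \emph{atomic set} is a countable subset of $\mathfrak C$ whose finite tuples have isolated types. It is \emph{$\alpha$-atomic} if these types lie in $I_\alpha$. For $\alpha\in\CC_0$, an \emph{$\alpha$-base} is an $\alpha$-atomic set that is an $\LL_\alpha$-elementary substructure of $\mathfrak C$. For an atomic set $A$, let $S_{at}(A)$ be the set of types $\tp(\bar a/A)$ with $\bar a$ finite and $A\bar a$ atomic, with the Stone topology.

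Let $A$ be an $\alpha$-base. The class $\KT$ is \emph{totally transcendental at $\alpha$} if for each $\beta<\omega_1$ there are only countably many types $\tp(\bar a/A)$ with $A\bar a$ $\beta$-atomic. It has \emph{amalgamation at $\alpha$} if any two atomic sets containing $A$ embed elementarily over $A$ into a single atomic set. We say that $\KT$ is \emph{club totally transcendental}, or has the \emph{club amalgamation property}, if the corresponding property holds at club many $\alpha$.

We use two results from \cite{ulrich}: Theorem 5.3, and Lemma 5.7 for the empty system of promises.

\begin{theorem}[Ulrich]\label{cited}
\begin{enumerate}
\item If $\KT$ is club totally transcendental, then $T$ has a constructible model.
\item If $\Phi^*$ holds and $\KT$ fails the club amalgamation property, then $T$ has $2^{\aleph_1}$ atomic models of size $\aleph_1$.
\end{enumerate}
\end{theorem}

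\subsection{The Main Theorem}

The main theorem of \cite{ulrich} (Theorem 2.8 there) is Theorem~\ref{old} with ``no constructible model'' weakened to ``$\KT$ is not club totally transcendental.'' We prove our result in this generality too. Moreover, once amalgamation is known, $\Phi^*$ can be replaced by $2^{\aleph_0}<2^{\aleph_1}$.

\begin{theorem}\label{main}
Assume $\aleph_1<2^{\aleph_0}<2^{\aleph_1}$. Let $T$ be a complete theory with atomic models in a language of size $\aleph_1$, such that $\KT$ is not club totally transcendental. Suppose that $\KT$ has the club amalgamation property, or that $\Phi^*$ holds. Then:
\begin{enumerate}
\item $T$ has at least $2^{\aleph_0}$ atomic models of size $\aleph_1$.
\item If $2^{\aleph_0}\geq\aleph_3$, or $\mathfrak d\geq\aleph_2$, or $\cov(\mathcal N)\geq\aleph_2$, then $T$ has $2^{\aleph_1}$ atomic models of size $\aleph_1$.
\end{enumerate}
\end{theorem}

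Theorem~\ref{intro} follows by Theorems~\ref{ds} and~\ref{cited}(1).

\section{Producing Many Atomic Models}\label{proof}

\subsection{Setup}

Assume the hypotheses of Theorem~\ref{main} throughout. By Theorem~\ref{cited}(2) we may fix a club $\CC\subseteq\CC_0$ on which $\KT$ has amalgamation. From now on a \emph{base} is an $\alpha$-base for some $\alpha\in\CC$, and such an $\alpha$ is a \emph{level} of it. A \emph{model} is an atomic model of $T$ of size at most $\aleph_1$. At most one model is countable, up to isomorphism, so it suffices to count models. All embeddings and isomorphisms are $\LL$-elementary.

An $\alpha$-atomic set $C$ is an $\alpha$-base if and only if, for each $\bar c\in C$, every member of $I_\alpha$ extending $\tp(\bar c)$ is realized over $\bar c$ in $C$. This gives the following standard facts.
\begin{itemize}
\item For $\alpha\in\CC$, every $\alpha$-atomic set lies in an $\alpha$-base, and every finite elementary map between $\alpha$-bases extends to an isomorphism.
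\item If an $\alpha$-base lies in a $\beta$-base with $\beta<\alpha$, then $I_\alpha=I_\beta$. Hence the union of a countable chain of bases is a base, and the supremum of their levels is a level of it.
\item The union of an $\omega_1$-chain of bases with unbounded levels is a model. Every model is the union of a continuous such chain.
\end{itemize}
Fix an $\alpha$-base $A_\alpha$ for each $\alpha\in\CC$.

For an embedding $f:C\to D$ and $r\in S_{at}(D)$, let $f^*r\in S_{at}(C)$ be the pullback of $r$. For $\bar a\in D$ put $\tp(\bar a/f)=f^*\tp(\bar a/D)$; we use this notation also when $D$ is a model. For bases $C,D$, the embeddings of $C$ in $D$ form a Polish space $\Emb(C,D)$ under pointwise convergence, and so do the isomorphisms. The map $f\mapsto f^*r$ is continuous.

Fix a base $C$, and consider pairs $(f,\bar a)$ where $f$ embeds $C$ in a base $D$ and $\bar a\in D$ is a finite tuple. Two pairs $(f,\bar a)$ and $(f',\bar a')$ are \emph{equivalent} if there are embeddings $k,k'$ of their target bases into a common base with $kf=k'f'$ and $k\bar a=k'\bar a'$. By amalgamation this is an equivalence relation. The class $\pp=\gtp(\bar a/f)$ is a \emph{Galois type} over $C$, and $[\pp]=\tp(\bar a/f)$ is its \emph{underlying type}. Two Galois types over $C$ are \emph{separated} if their underlying types differ.

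Galois types can be restricted to smaller bases and moved by isomorphisms. By amalgamation they can be extended to larger bases. If $M\supseteq C$ is a base or a model and $\bar a\in M$, then $\gtp(\bar a/C)$ is computed from the inclusion of $C$ in any base $D$ with $C\bar a\subseteq D\subseteq M$, and we say that $M$ \emph{realizes} it.

\begin{lemma}\label{limit}
Let $C_0\subseteq C_1\subseteq\cdots$ be bases and let $\pp_n$ be Galois types over $C_n$, each extending the previous one. Then some Galois type over $\bigcup_nC_n$ extends all of them.
\end{lemma}
\begin{proof}
Using the definition of equivalence, recursively choose representatives $(f_n,\bar a)$ with the same $\bar a$, with $f_n\subseteq f_{n+1}$, and with increasing target bases. Take the union.
\end{proof}

Fix a large regular $\chi$. A \emph{hull} is an elementary submodel $\HH\prec H(\chi)$ of size $\aleph_1$ that includes $\omega_1$ and has $T$, $\mathfrak C$, $\CC$, $(\LL_\alpha)_\alpha$ and $(A_\alpha)_\alpha$ as elements. Every countable element of a hull is a subset of it.

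Let $C$ be a base and $\bar c\in C$ a finite tuple. A type $p=\tp(\bar a/C)\in S_{at}(C)$ is \emph{invariant over $\bar c$} if it is fixed by $\Aut(C/\bar c)$. Equivalently,
\[\tp(\bar c\,\bar b)\longmapsto\tp(\bar a\,\bar c\,\bar b)\qquad(\bar b\in C)\]
is a well-defined function. We call this function a \emph{scheme} of $p$. We say that $p$ is \emph{invariant} if it is invariant over some finite tuple.

\begin{definition}
Let $\HH$ be a hull. A type over a base is \emph{$\HH$-low} if it is invariant and has a scheme in $\HH$. A Galois type is $\HH$-low if its underlying type is.
\end{definition}

\begin{lemma}\label{low}
\begin{enumerate}
\item Isomorphisms preserve $\HH$-lowness. A type over $A_\alpha$ is $\HH$-low if and only if it is invariant and belongs to $\HH$.
\item An invariant type over an $\alpha$-base $C$ has only countably many images under isomorphisms $C\to A_\alpha$.
\item If $\bar a\in C$, then $\tp(\bar a/C)$ is $\HH$-low.
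\item If $C$ is the union of a chain of bases $C_n$ and $p\in S_{at}(C)$ is $\HH$-low, then $p\rs C_n$ is $\HH$-low for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
An invariant type is determined by $\bar c$ and the scheme, and an isomorphism moves $\bar c$ while keeping the scheme. Over $A_\alpha$, the type and the scheme are definable from each other using $\bar c$ and $A_\alpha$, which lie in $\HH$. This gives (1) and (2), and (3) follows from (1). For (4), once $C_n$ contains $\bar c$, a scheme of $p\rs C_n$ is obtained by restricting the scheme of $p$ to $I_\alpha$, where $\alpha$ is a level of $C_n$.
\end{proof}

The next two lemmas are our substitute for genericity.

\begin{lemma}\label{cantor}
Let $Z$ be a Polish space, and let $(\tau_n)$ be a nonempty countable family of continuous maps from $Z$ to Hausdorff spaces. Suppose that no countable set $E$ satisfies $Z=\bigcup_n\tau_n^{-1}(E)$. Then there is a Cantor set in $Z$ on which every $\tau_n$ is injective.
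\end{lemma}
\begin{proof}
Call an open set negligible if it is contained in $\bigcup_n\tau_n^{-1}(E)$ for some countable $E$. The union of all negligible sets is negligible, so its complement $Z'$ is nonempty. No $\tau_n$ is constant on a nonempty relatively open subset of $Z'$. Hence $Z'$ is perfect, and each relation $\tau_n(z)=\tau_n(z')$ is closed and nowhere dense in $Z'\times Z'$. Now apply Mycielski's theorem \cite[19.1]{kechris}: given countably many meager binary relations on a nonempty perfect Polish space, there is a Cantor set in which no two distinct points are related.
\end{proof}

\begin{lemma}\label{twist}
Let $C$ be an $\alpha$-base, let $(q_n)$ be countably many non-invariant types in $S_{at}(C)$, and let $X\subseteq S_{at}(A_\alpha)$ have size at most $\aleph_1$. Then there is an isomorphism $g:C\to A_\alpha$ with $g(q_n)\notin X$ for all $n$.
\end{lemma}
\begin{proof}
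The maps $g\mapsto g(q_n)$ are continuous on the Polish space of isomorphisms. Their fibers are nowhere dense, since $q_n$ is not invariant. By the Baire category theorem and Lemma~\ref{cantor}, they are all injective on some Cantor set. At most $\aleph_1<2^{\aleph_0}$ points of this set send some $q_n$ into $X$.
\end{proof}

\subsection{Trees of Bases}

A \emph{tree of bases} is a family $(M_s:s\in2^{<\omega_1})$ of bases that is increasing, is continuous at limit lengths, and has unbounded levels along every branch. For $\eta\in2^{\omega_1}$ we get a model $M_\eta=\bigcup_\delta M_{\eta\rs\delta}$. We write $\len(s)$ for the length of $s$, and $s0,s1$ for its immediate successors. Both of our constructions end with the following lemma.

\begin{lemma}\label{tree}
Let $(M_s)$ be a tree of bases. For each $s$ of limit length, let $\pp_s$ be a Galois type over $M_s$ realized in $M_{s1}$, and let $R_s$ be a set of Galois types over $M_s$. Suppose that whenever $s,t$ have limit length and $t0\subset\nu\in2^{\omega_1}$:
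\begin{enumerate}
\item[(i)] every Galois type over $M_t$ realized in $M_\nu$ belongs to $R_t$;
\item[(ii)] if $s0\subset\eta\in2^{\omega_1}$ and $h:M_\eta\to M_\nu$ is an isomorphism with $h[M_s]=M_t$, then $h(\pp_s)\notin R_t$.
\end{enumerate}
Then there are $2^{\aleph_1}$ pairwise nonisomorphic models.
\end{lemma}
\begin{proof}
Identify each $M_s$ with a subset of the ordinal $\omega\cdot(1+\len(s))$, coherently along branches. For limit $\delta$, $s,t\in2^\delta$ and $k:\delta\to\omega_1$, let $F(s,t,k)=0$ if $M_s\subseteq\delta$ and $k\rs M_s$ is an isomorphism onto $M_t$ that carries $\pp_s$ into $R_t$. Let $F$ be $1$ in all other cases. Take the sets $S_i$ of Theorem~\ref{ds}, and let $g_i$ witness $\Phi(S_i)$ for $F$. For $X\subseteq\omega_1$, put $\eta_X(\delta)=g_i(\delta)$ if $\delta\in S_i$ with $i\in X$, and $\eta_X(\delta)=0$ otherwise.

Suppose $i\in X\setminus Y$ and $h:M_\eta\to M_\nu$ is an isomorphism, where $\eta=\eta_X$ and $\nu=\eta_Y$. Extend $h$ arbitrarily to a map $\omega_1\to\omega_1$. There is a limit $\delta\in S_i$ such that, writing $s=\eta\rs\delta$ and $t=\nu\rs\delta$,
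\[M_s\subseteq\delta,\qquad h[M_s]=M_t,\qquad \eta(\delta)=F(s,t,h\rs\delta).\]
Also $\nu(\delta)=0$. If $\eta(\delta)=1$, then $M_\nu$ realizes $h(\pp_s)$, so $h(\pp_s)\in R_t$ by (i), and $F(s,t,h\rs\delta)=0$. If $\eta(\delta)=0$, then $h(\pp_s)\notin R_t$ by (ii), and $F(s,t,h\rs\delta)=1$. Both cases are contradictory, so the $M_{\eta_X}$ are pairwise nonisomorphic.
\end{proof}

\subsection{Heavy Types and Minimal Types}

A \emph{family} over a base $C$ is a system $\pp_y=\gtp(\bar a/f_y)$, $y\in K$, where $K$ is Polish, $\bar a$ is a fixed tuple in a fixed base $D$, and $y\mapsto f_y\in\Emb(C,D)$ is continuous. It is a \emph{Cantor family} if $K$ is a Cantor set and its members are pairwise separated.

\begin{lemma}\label{families}
\begin{enumerate}
\item There is a Cantor family.
\item Let $(\pp_y)_{y\in K}$ be a family over $C$, possibly with a single member, and let $C'\supseteq C$ be a base. Suppose the extensions of the $\pp_y$ to $C'$ have more than $\aleph_1$ underlying types. Then some Cantor family over $C'$ consists of such extensions.
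\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $\alpha\in\CC$ at which $\KT$ is not totally transcendental. For some $\beta\in\CC$ and $\bar b\in A_\beta$, the map $f\mapsto\tp(\bar b/f)$ has uncountable range on $\Emb(A_\alpha,A_\beta)$. Apply Lemma~\ref{cantor}.

(2) Every extension of $\pp_y$ has the form $\gtp(\bar b/k)$, where $k:C'\to A_\beta$ and some $h:D\to A_\beta$ satisfies $hf_y=k\rs C$ and $h\bar a=\bar b$. There are only $\aleph_1$ choices of $(\beta,\bar b)$. For one of them, the map $(y,h,k)\mapsto\tp(\bar b/k)$ has uncountable range on the Polish space of all such triples. Apply Lemma~\ref{cantor}.
\end{proof}

\begin{definition}
A Galois type $\pp$ over $C$ is \emph{heavy} if, for some base $C'\supseteq C$, its extensions to $C'$ have more than $\aleph_1$ underlying types. It is \emph{$\HH$-minimal} if, for every base $C'\supseteq C$, all of its extensions to $C'$ that are not $\HH$-low have the same underlying type.
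\end{definition}

Both notions are preserved by isomorphisms. Restrictions of heavy types are heavy. Extensions of $\HH$-minimal types are $\HH$-minimal, and an $\HH$-minimal type remains minimal for every larger hull.

\begin{lemma}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(M)] For some hull $\HH$, there is a Cantor family all of whose members are $\HH$-minimal.
\item[(H)] Every Cantor family has a heavy member.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that (M) fails. Say that $\pp$ \emph{doubles into} $(\pp^0,\pp^1)$ if $\pp$ has two separated extensions over a common base that are isomorphic images of $\pp^0$ and $\pp^1$ respectively.

\medskip
\noindent\textbf{Claim.} Given a Cantor family $(\pp_y)_{y\in K}$, there are a Cantor set $K'\subseteq K$ and Cantor families $(\pp^0_y)_{y\in K'}$, $(\pp^1_y)_{y\in K'}$ such that $\pp_y$ doubles into $(\pp^0_y,\pp^1_y)$ for every $y\in K'$.
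\medskip

Write $\pp_y=\gtp(\bar a/f_y)$ with $f_y:C\to D$, and take a hull $\HH$ containing $C$, $D$, $K$ and the map $y\mapsto f_y$. Since $K$ is a union of $2^{\aleph_0}$ disjoint Cantor sets, one of them misses $\HH$. As (M) fails, there is $y^*\in K\setminus\HH$ such that $\pp_{y^*}$ is not $\HH$-minimal. So $\pp_{y^*}$ has two separated extensions over some $\gamma$-base, neither of which is $\HH$-low. Identify that base with $A_\gamma$, and represent the two extensions using tuples $\bar b_i\in A_{\beta_i}$ ($i<2$).

With $\gamma,\beta_i,\bar b_i$ fixed, let $Z$ be the set of all $z=(y,e,h_0,h_1,k_0,k_1,g_0,g_1)$ in which $y\in K$, the maps
\[e:C\to A_\gamma,\qquad h_i:D\to A_{\beta_i},\qquad k_i:A_\gamma\to A_{\beta_i}\]
are embeddings, $g_i\in\Aut(A_\gamma)$, and
\[h_if_y=k_ie,\qquad h_i\bar a=\bar b_i,\qquad \tp(\bar b_0/k_0)\neq\tp(\bar b_1/k_1).\]
This is a locally closed subset of a Polish space, so it is Polish, and $Z\in\HH$. For each $z\in Z$, the type $\pp_y$ doubles into the pair of types $\gtp(\bar b_i/k_ig_i)$.

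Consider the continuous maps $\pi(z)=y$ and $\tau_i(z)=\tp(\bar b_i/k_ig_i)$. Our two extensions give a point $z^*\in Z$ with $\pi(z^*)=y^*$. We can choose its coordinates $g_i$ so that $\tau_i(z^*)\notin\HH$: use Lemma~\ref{low}(1) if $\tp(\bar b_i/k_i)$ is invariant, and Lemma~\ref{twist} if it is not.

If a countable set $E$ satisfied $Z=\pi^{-1}(E)\cup\tau_0^{-1}(E)\cup\tau_1^{-1}(E)$, there would be such an $E$ in $\HH$. Then $E\subseteq\HH$, contrary to the choice of $z^*$. So by Lemma~\ref{cantor} all three maps are injective on a Cantor set $K^*\subseteq Z$. Let $K'=\pi[K^*]$, and index the types $\gtp(\bar b_i/k_ig_i)$, $z\in K^*$, by $\pi(z)$. This proves the claim.

\medskip
Now let $(\pp^\emptyset_y)_{y\in K_0}$ be any Cantor family. List $2^{<\omega}$ in order of length and apply the claim to each node $u$ in turn, restricting all earlier families to the new Cantor set. This gives Cantor sets $K_0\supseteq K_1\supseteq\cdots$ and families $\pp^u$. By compactness choose $y\in\bigcap_nK_n$. Then $\pp^u_y$ doubles into $(\pp^{u0}_y,\pp^{u1}_y)$ for every $u$.

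We can therefore choose bases $C_u$, and isomorphic images $\qq_u$ of $\pp^u_y$ over $C_u$, such that $\qq_\emptyset=\pp^\emptyset_y$, $C_u\subseteq C_{u0}=C_{u1}$, and $\qq_{u0},\qq_{u1}$ are separated extensions of $\qq_u$. By amalgamating over $C_u$ at each step, we can keep the union of all bases chosen so far atomic. So all the $C_u$ lie in a single base $C^*$. By Lemma~\ref{limit}, for each $\sigma\in2^\omega$ some Galois type over $C^*$ extends all the $\qq_{\sigma\rs n}$. These $2^{\aleph_0}$ types are pairwise separated, so $\pp^\emptyset_y$ is heavy.
\end{proof}

\subsection{Many Models from Heavy Types}

In this subsection we assume (H), and show that there are $2^{\aleph_1}$ models. The plan is to build one very homogeneous model $N$, and then a tree of bases that are placed inside $N$ in different ways.

\begin{lemma}\label{persist}
Let $\pp$ be a heavy type over $C$ and let $C'\supseteq C$ be a base. Then $\pp$ has two separated heavy extensions over some base $C''\supseteq C'$. In particular, it has a heavy extension to $C'$.
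\end{lemma}
\begin{proof}
Amalgamate $C'$ over $C$ with a base witnessing that $\pp$ is heavy, and call the result $C''$. By Lemma~\ref{families}(2) there is a Cantor family of extensions of $\pp$ to $C''$. Apply (H) to two disjoint Cantor subfamilies.
\end{proof}

\begin{lemma}\label{bigmodel}
There are a model $N$, the union of a continuous chain of bases $(N_\gamma:\gamma<\omega_1)$ with increasing levels, and nonempty countable sets $E_\gamma$ of Galois types over $N_\gamma$, such that:
\begin{enumerate}
\item[(a)] each member of $E_\gamma$ has two separated extensions in $E_{\gamma+1}$, and an extension in $E_\zeta$ for every $\zeta>\gamma$;
\item[(b)] each member of $E_\gamma$ is realized in $N$;
\item[(c)] tuples of $N$ with the same Galois type over $N_\gamma$ are conjugate under $\Aut(N/N_\gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First observe that countably many isomorphisms between bases contained in a base $C$ can be extended to automorphisms of a single base $C'\supseteq C$. Indeed, by amalgamation, any one of them (or its inverse) extends to an embedding of $C$ into a larger base. This is again an isomorphism between bases contained in the larger base. Repeat $\omega$ times, treating each map and its inverse infinitely often, and take the union.

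We build $N_\gamma$, a countable set $E_\gamma$ of heavy types, and a countable set $G_\gamma$ of automorphisms of $N_\gamma$. Start with one heavy type, which exists by (H) and Lemma~\ref{families}(1), and with $G_0=\emptyset$. At a limit stage, take the union of the bases and of each chain of automorphisms. Then use Lemma~\ref{persist} to choose a heavy extension of each member of each earlier $E_\xi$.

At stage $\gamma+1$, use amalgamation countably many times to find a base $C\supseteq N_\gamma$ with these properties:
\begin{itemize}
\item each member of $E_\gamma$ is realized in $C$ and has two separated heavy extensions to $C$;
\item whenever $\xi\leq\gamma$ and $\bar a,\bar b\in N_\gamma$ have the same Galois type over $N_\xi$, some embedding $N_\gamma\to C$ fixes $N_\xi$ pointwise and sends $\bar a$ to $\bar b$.
\end{itemize}
The first is possible by Lemma~\ref{persist}, and the second by the definition of Galois types. Choose one embedding for each $(\xi,\bar a,\bar b)$. Extend these embeddings, and the members of $G_\gamma$, to automorphisms of a base $N_{\gamma+1}\supseteq C$, taking $C$ of larger level than $N_\gamma$. These automorphisms form $G_{\gamma+1}$. Finally, extend the chosen heavy types to heavy types over $N_{\gamma+1}$; these form $E_{\gamma+1}$.
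\end{proof}

Fix such an $N$ and let $G=\Aut(N)$. A tuple $\bar a\in N$ is \emph{marked over} a countable set $W\subseteq N$ if, for some $g\in G$ and some $\xi$, we have $g[W]\subseteq N_\xi$ and $\gtp(g\bar a/N_\xi)\in E_\xi$. This notion is $G$-invariant.

\begin{lemma}\label{marked}
Let $\bar a$ be marked over $W$. For all sufficiently large $\gamma$ there are $\bar a_0,\bar a_1$ that are marked over $N_\gamma$, are conjugate to $\bar a$ under $\Aut(N/W)$, and have different types over $N_\gamma$.
\end{lemma}
\begin{proof}
Let $g,\xi$ witness the marking. For large $\gamma$ we have $N_{\xi+1}\subseteq g[N_\gamma]$. Choose $\zeta>\xi+1$ with $g[N_\gamma]\subseteq N_\zeta$. By (a) and (b), there are $\bar b_0,\bar b_1\in N$ realizing members of $E_\zeta$ that extend $\gtp(g\bar a/N_\xi)$, and having different types over $N_{\xi+1}$. By (c) both are conjugate to $g\bar a$ over $N_\xi$. Put $\bar a_i=g^{-1}\bar b_i$.
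\end{proof}

\begin{theorem}\label{heavy}
If (H) holds, then there are $2^{\aleph_1}$ models.
\end{theorem}
\begin{proof}
For embeddings $f,f'$ of bases into $N$, write $f\sqsubseteq f'$ if $gf\subseteq f'$ for some $g\in G$. Write $(f,\bar a)\sqsubseteq(f',\bar a')$ if $g$ can be chosen so that also $g\bar a=\bar a'$. In that case $\tp(\bar a/f)\subseteq\tp(\bar a'/f')$.

We build a tree of bases $(M_s)$. For each $s$ of non-limit length we also choose an embedding $f_s:M_s\to N$ and a nonempty countable set $X_s$ of tuples marked over $f_s[M_s]$. Whenever $r\subsetneq s$ both have non-limit length, we require:
\begin{enumerate}
\item $f_r\sqsubseteq f_s$;
\item for each $\bar a\in X_r$ there are $\bar a_0,\bar a_1\in X_s$ with $(f_r,\bar a)\sqsubseteq(f_s,\bar a_i)$ for $i<2$ and $\tp(\bar a_0/f_s)\neq\tp(\bar a_1/f_s)$;
\item $M_s$ realizes $\tp(\bar b/f_r)$ for every $\bar b\in N_{\len(s)}$.
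\end{enumerate}
Let $M_\emptyset=N_0$, let $f_\emptyset$ be the inclusion, and let $X_\emptyset$ consist of a realization of a member of $E_0$.

\medskip
\noindent\emph{The extension step.} Suppose $M_t$ is given, together with an embedding $f:M_t\to N$ such that $f_r\sqsubseteq f$ for all $r\subseteq t$ of non-limit length. Fix $g_r\in G$ with $g_rf_r\subseteq f$. Take $\gamma>\len(t)$ so large that $N_\gamma$ contains $f[M_t]$ and every $g_r[N_{\len(t)+1}]$, and so large that Lemma~\ref{marked} applies to $g_r\bar a$ over $g_rf_r[M_r]$ for all such $r$ and all $\bar a\in X_r$. These are countably many demands. To define a successor $s$ of $t$, choose $M_s\supseteq M_t$ and an isomorphism $f_s:M_s\to N_\gamma$ extending $f$. Let $X_s$ consist of the tuples supplied by Lemma~\ref{marked}. Then (1)--(3) hold. If $t$ has non-limit length, we define both successors in this way from $f=f_t$.

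\medskip
\noindent\emph{The limit step.} Let $t$ have limit length, and let $r_0\subset r_1\subset\cdots$ be initial segments of successor length with union $t$. By (2), choose $\bar a_u\in X_{r_n}$ for $u\in2^n$ so that
\[(f_{r_n},\bar a_u)\sqsubseteq(f_{r_{n+1}},\bar a_{ui})\quad(i<2),\qquad \tp(\bar a_{u0}/f_{r_{n+1}})\neq\tp(\bar a_{u1}/f_{r_{n+1}}).\]
Given $\sigma\in2^\omega$, let $h_n\in G$ witness $(f_{r_n},\bar a_{\sigma\rs n})\sqsubseteq(f_{r_{n+1}},\bar a_{\sigma\rs(n+1)})$, and put $k_n=h_0^{-1}\cdots h_{n-1}^{-1}$. The maps $k_nf_{r_n}$ increase with $n$, and $k_n\bar a_{\sigma\rs n}=\bar a_\emptyset$. Their union $f^\sigma$ embeds $M_t$ in $N$, and $f_r\sqsubseteq f^\sigma$ for all $r\subset t$ of non-limit length. Moreover $\tp(\bar a_\emptyset/f^\sigma)$ extends every $\tp(\bar a_{\sigma\rs n}/f_{r_n})$, so these types are different for different $\sigma$.

Fix $\sigma_0$. The set $P_t=\{\tp(\bar b/f^{\sigma_0}):\bar b\in N\}$ has size at most $\aleph_1$, so there is $\sigma_1$ with $\tp(\bar a_\emptyset/f^{\sigma_1})\notin P_t$. Define the successor $ti$ by the extension step applied to $f^{\sigma_i}$, taking $\gamma$ large enough that $\bar a_\emptyset\in N_\gamma$. Let $\pp_t$ be the Galois type of $f_{t1}^{-1}\bar a_\emptyset$ over $M_t$. Thus $[\pp_t]\notin P_t$.

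\medskip
By (1) and (3), for every branch $\nu\supset t0$, the types over $M_t$ realized in $M_\nu$ are exactly the members of $P_t$. Let $R_t$ be the set of Galois types over $M_t$ whose underlying type lies in $P_t$. Then (i) of Lemma~\ref{tree} holds. In the situation of (ii), $M_\eta$ omits $[\pp_s]$, so $M_\nu$ omits $[h(\pp_s)]$, and hence $h(\pp_s)\notin R_t$. So Lemma~\ref{tree} applies.
\end{proof}

\subsection{Promises for Minimal Types}\label{promises}

Fix a hull $\HH$. In this subsection ``low'' and ``minimal'' refer to $\HH$. For an embedding $f:A_\alpha\to A_\beta$ put
\[\Delta(f)=\{f^*r: r\in S_{at}(A_\beta)\text{ is low}\}.\]
By Lemma~\ref{low}(1), $|\Delta(f)|\leq\aleph_1$, and $\Delta(f)\subseteq\HH$ whenever $f\in\HH$. For $\alpha\in\CC$ consider the following statement.

\begin{enumerate}
\item[$(*)_\alpha$] For every countable $Y\subseteq S_{at}(A_\alpha)\setminus\HH$ there are $f:A_\alpha\to A_\beta$ and $\bar a\in A_\beta$ such that $\gtp(\bar a/f)$ is minimal and not low, and $\Delta(f)\cap Y=\emptyset$.
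\end{enumerate}

We show that if $(*)_\alpha$ holds on a club, then there are $2^{\aleph_1}$ models. The promise we make about a minimal type is that it will never acquire a low extension.

\begin{definition}
A \emph{condition} is a pair $(C,Q)$, where $C$ is a base and $Q$ is a countable set of minimal Galois types over bases contained in $C$, none of which has a low extension to $C$. A condition $(C',Q')$ \emph{extends} $(C,Q)$ if $C\subseteq C'$ and $Q\subseteq Q'$.
\end{definition}

By Lemma~\ref{low}(3), if $(C,Q)$ is a condition then $C$ realizes no member of $Q$. By Lemma~\ref{low}(4), the union of a countable chain of conditions is a condition.

\begin{lemma}\label{extend}
Let $(C,Q)$ be a condition, with $C$ an $\alpha$-base.
\begin{enumerate}
\item For every $\beta\geq\alpha$ in $\CC$, there is a $\beta$-base $C'\supseteq C$ such that $(C',Q)$ is a condition.
\item If $(*)_\alpha$ holds, then there are a Galois type $\pp$ over $C$ and a base $C'\supseteq C$ realizing $\pp$, such that both $(C,Q\cup\{\pp\})$ and $(C',Q)$ are conditions.
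\end{enumerate}
\end{lemma}
\begin{proof}
Let $\qq\in Q$. Its extensions to $C$ are not low, so by minimality they share a single underlying type $q_\qq$. Let $Y$ be the set of all images, under isomorphisms $C\to A_\alpha$, of those $q_\qq$ that are invariant. By Lemma~\ref{low}, $Y$ is countable and disjoint from $\HH$.

Let $f:A_\alpha\to A_\beta$ be any embedding with $\Delta(f)\cap Y=\emptyset$. Apply Lemma~\ref{twist} to the non-invariant $q_\qq$. This gives an isomorphism $g:C\to A_\alpha$ such that $g(q_\qq)\notin\Delta(f)$ for \emph{all} $\qq\in Q$. Choose a base $C'\supseteq C$ and an isomorphism $g':C'\to A_\beta$ extending $fg$. Suppose some $\qq\in Q$ had a low extension to $C'$, with underlying type $r$. Then $r\rs C=q_\qq$, so $g(q_\qq)=f^*g'(r)\in\Delta(f)$, a contradiction. Hence $(C',Q)$ is a condition.

For (1), take $f\in\HH$; then $\Delta(f)\subseteq\HH$ misses $Y$. For (2), take $f$ and $\bar a$ from $(*)_\alpha$, and let $\pp=\gtp(\bar a/fg)$. This type is minimal and not low, and it is realized in $C'$ by $(g')^{-1}\bar a$.
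\end{proof}

\begin{theorem}\label{minimal}
If $(*)_\alpha$ holds for all $\alpha$ in a club $E\subseteq\CC$, then there are $2^{\aleph_1}$ models.
\end{theorem}
\begin{proof}
Let $\cc=(C,Q)$ be a condition and $B\subseteq C$ a base. Say that $\cc$ \emph{branches over $B$} if there are a Galois type $\pp$ over $B$ and extensions $(C_0,Q_0)$, $(C_1,Q_1)$ of $\cc$ such that $\pp\in Q_0$ and $C_1$ realizes $\pp$. If $\cc$ does not branch over $B$, then neither does any extension of $\cc$.

In each of the two cases below we build an increasing tree of conditions $\cc_s=(M_s,Q_s)$, taking unions at limits. By Lemma~\ref{extend}(1) we can keep the levels in $E$ and strictly increasing along branches. Then $(M_s)$ is a tree of bases, and $M_\eta$ realizes no member of any $Q_{\eta\rs\delta}$.

\medskip
\noindent\textbf{Case 1.} There are a condition $\cc$ and a base $B$ such that every extension of $\cc$ branches over $B$.

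Let $\cc_\emptyset$ extend $\cc$, and let $\cc_{s0},\cc_{s1}$ extend two conditions witnessing that $\cc_s$ branches over $B$. Different models $M_\eta$ then realize different sets of Galois types over $B$, so no two are isomorphic over $B$. A model admits at most $2^{\aleph_0}$ embeddings of $B$. Hence each isomorphism class contains $M_\eta$ for at most $2^{\aleph_0}$ branches $\eta$. As $2^{\aleph_0}<2^{\aleph_1}$, there are $2^{\aleph_1}$ classes.

\medskip
\noindent\textbf{Case 2.} Otherwise.

Start with $(A_\alpha,\emptyset)$ for some $\alpha\in E$. At nodes of non-limit length, only raise the level. For $s$ of limit length, let $\pp_s$ be given by Lemma~\ref{extend}(2) for $\cc_s$. Let $\cc_{s1}$ be an extension of $\cc_s$ whose base realizes $\pp_s$. Let $\cc_{s0}$ be an extension of $(M_s,Q_s\cup\{\pp_s\})$ that does not branch over $M_s$; this exists since Case 1 fails. Let $R_s$ be the set of Galois types over $M_s$ that are realized in the base of some extension of $\cc_{s0}$.

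Clause (i) of Lemma~\ref{tree} is immediate. For (ii), let $s,t,\eta,\nu,h$ be as stated there, and choose $\delta>\len(s),\len(t)$ with $h[M_{\eta\rs\delta}]=M_{\nu\rs\delta}$. Since $\pp_s\in Q_{\eta\rs\delta}$, the type $h(\pp_s)$ is minimal and has no low extension to $M_{\nu\rs\delta}$. So
\[(M_{\nu\rs\delta},\ Q_{\nu\rs\delta}\cup\{h(\pp_s)\})\]
is a condition extending $\cc_{t0}$. As $\cc_{t0}$ does not branch over $M_t$, it follows that $h(\pp_s)\notin R_t$. So Lemma~\ref{tree} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lemma~\ref{dichotomy} and Theorem~\ref{heavy}, we may assume that (M) holds. So there are a hull $\HH_0$ and a Cantor family of $\HH_0$-minimal types over a base of some level $\alpha_0$. Let $\CC'=\CC\setminus\alpha_0$. For each $\alpha\in\CC'$, this base lies in an $\alpha$-base, and all members of the family extend to it. By Lemma~\ref{families}(2), after moving by isomorphisms, we get a Cantor family of $\HH_0$-minimal types
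\[\pp^\alpha_y=\gtp(\bar a_\alpha/f^\alpha_y),\qquad f^\alpha_y:A_\alpha\to A_{\beta(\alpha)},\qquad y\in2^\omega.\]
From now on we consider only hulls $\HH\supseteq\HH_0$ that have the sequence of these families as an element. For such $\HH$, every $\pp^\alpha_y$ is $\HH$-minimal.

\begin{lemma}\label{free}
If $2^{\aleph_0}\geq\aleph_3$, or $\mathfrak d\geq\aleph_2$, or $\cov(\mathcal N)\geq\aleph_2$, then there is a hull $\HH$ for which $(*)_\alpha$ holds for all $\alpha\in\CC'$.
\end{lemma}
\begin{proof}
If $y\notin\HH$, then $[\pp^\alpha_y]\notin\HH$, because $y$ can be recovered from this type. So $\pp^\alpha_y$ is not $\HH$-low. Let $\mathcal F_\alpha(\HH)$ be the set of maps
\[\rho:2^\omega\to S_{at}(A_\alpha),\qquad \rho(y)=(f^\alpha_y)^*r,\]
where $r$ ranges over the $\HH$-low types over $A_{\beta(\alpha)}$. These maps are continuous and belong to $\HH$, and $\Delta(f^\alpha_y)=\{\rho(y):\rho\in\mathcal F_\alpha(\HH)\}$. So it suffices to find $\HH$ such that, for each $\alpha\in\CC'$ and each countable $Y\subseteq S_{at}(A_\alpha)\setminus\HH$,
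\begin{equation}\label{cover}
2^\omega\ \neq\ (2^\omega\cap\HH)\ \cup\ \bigcup\{\rho^{-1}(q):\rho\in\mathcal F_\alpha(\HH),\ q\in Y\}.
\end{equation}
Note that at most $\aleph_1$ sets $\rho^{-1}(q)$ occur here.

Suppose $\mathfrak d\geq\aleph_2$, and take any $\HH$. Each $\rho^{-1}(q)$ is compact. It is disjoint from $\HH$, since $\rho\in\HH$ and $q\notin\HH$. So it lies in the set $P$ of sequences that are not eventually constant, and $P$ is homeomorphic to $\omega^\omega$. These compact sets, together with the singletons from $P\cap\HH$, are too few to cover $P$. This gives \eqref{cover}.

Suppose $\cov(\mathcal N)\geq\aleph_2$, and take any $\HH$. For each $\rho$, the set of values whose fiber has positive measure is a countable element of $\HH$, hence a subset of $\HH$. So each $\rho^{-1}(q)$ is null, and \eqref{cover} follows.

Finally suppose $2^{\aleph_0}\geq\aleph_3$, and assume that for every $\HH$ some $\alpha$ and $Y$ violate \eqref{cover}. Build a continuous increasing chain of hulls $(\HH_\xi:\xi<\omega_2)$ such that a violating set $Y_\xi$ for $\HH_\xi$ is included in $\HH_{\xi+1}$. Choose $y\in2^\omega$ outside their union. For each $\xi$ there is a map $\rho_\xi\in\HH_\xi$ with
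\[\rho_\xi(y)\in Y_\xi\subseteq\HH_{\xi+1}\setminus\HH_\xi.\]
These values are pairwise distinct, so the maps $\rho_\xi$ are too. But by Fodor's lemma, $\aleph_2$ of the $\rho_\xi$ lie in a single $\HH_\zeta$, which has size $\aleph_1$. This is a contradiction.
\end{proof}

Lemma~\ref{free} and Theorem~\ref{minimal} prove part (2) of Theorem~\ref{main}. It remains to prove part (1). Let
\[S=\{\alpha\in\CC': [\pp^\alpha_y]\text{ is invariant for every }y\in2^\omega\}.\]

Suppose first that $S$ is nonstationary, and fix any hull $\HH$. For $\alpha\in\CC'\setminus S$, elementarity gives $y\in\HH$ such that $[\pp^\alpha_y]$ is not invariant. Then $\pp^\alpha_y$ is $\HH$-minimal and not $\HH$-low, and $\Delta(f^\alpha_y)\subseteq\HH$. So $(*)_\alpha$ holds on a club, and Theorem~\ref{minimal} gives $2^{\aleph_1}$ models.

Now suppose that $S$ is stationary, and that there are fewer than $2^{\aleph_0}$ models up to isomorphism. Choose representatives, and write each as the union of a continuous $\omega_1$-chain of bases. Let $\Sigma$ be the set of all schemes of invariant types that are realized in a representative over a member of its chain. Then $|\Sigma|<2^{\aleph_0}$. Over a given base, each scheme belongs to only countably many types. For $\alpha\in S$ there are $2^{\aleph_0}$ invariant types over each $\alpha$-base, so one of them has no scheme in $\Sigma$.

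Build a continuous chain of bases $(M_i:i<\omega_1)$, with a continuous increasing sequence of levels $\alpha_i$, such that $M_{i+1}$ realizes such a type over $M_i$ whenever $\alpha_i\in S$. The union is isomorphic to one of the representatives. The isomorphism matches the two chains on a club, and hence at some $i$ with $i=\alpha_i\in S$. So the type chosen at stage $i$ has a scheme in $\Sigma$ after all. This contradiction proves part (1) and completes the proof of Theorem~\ref{main}. \qed

\end{document}
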